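\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\one}{\mathbf 1}
\newcommand{\A}{\mathbb A}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}

\begin{document}

\title{On Maximal $L^p$-regularity and Duhamel's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bernicot and Zhao on weighted maximal regularity for the Cauchy problem
$$\frac{du}{dt}(t)-Lu(t)=f(t)$$
under off-diagonal estimates on the real semigroup $(e^{tL})_{t>0}$. Duhamel's formula splits the adjoint of the maximal regularity operator into a smoothed part and a truncated part. Each part is estimated directly, and a covering argument concludes. The proof uses no Hardy space, no interpolation of operators and no $R$-boundedness, and it needs fewer assumptions than the original one.
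\end{abstract}

\noindent{\bf Key-words:} Maximal regularity, off-diagonal estimates, Muckenhoupt weights.

\medskip\noindent{\bf AMS Classification:} 42B25, 42B20, 47D06, 35K90.

\tableofcontents

\section{Introduction}

We work on a space of homogeneous type $(Y,d_Y,\nu)$, with an operator $L$ that generates a bounded analytic semigroup on $L^2(Y)$. The time interval is either $J=(0,l]$ or $J=(0,\infty)$; in the second case we put $l=\infty$. The solution of the Cauchy problem
\begin{equation}\tag{CP}
u'(t)-Lu(t)=f(t)\quad (t\in J),\qquad u(0)=0,
\end{equation}
is $u(t)=\int_0^te^{(t-s)L}f(s)\,ds$. The operator $L$ has \emph{maximal regularity} on a Banach space $Z$ if $f\in L^r(J,Z)$ implies $u',Lu\in L^r(J,Z)$. This property is the same for all $r\in(1,\infty)$, see \cite{CV,Do}. The question is therefore whether the operator
$$Tf(t):=L\int_0^te^{(t-s)L}f(s)\,ds$$
is bounded.

\medskip
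The Hilbert space case is due to L.~de Simon \cite{DS}. On $L^p(Y)$, M.~Hieber and J.~Pr\"uss \cite{HP} and T.~Coulhon and X.T.~Duong \cite{CD} treated semigroups with pointwise kernel bounds. S.~Blunck and P.C.~Kunstmann \cite{BK} replaced these bounds by off-diagonal estimates; see also \cite{KW,Ku}. Their method is to prove vector-valued inequalities for the complex semigroup and then to apply the operator-valued multiplier theorem of L.~Weis \cite{We}. For real contraction semigroups, an elementary approach was found recently by M.~Egert, J.~Giesselmann and M.~Hoffmann \cite{EGH}. It relies on contractivity, which is not assumed here.

\medskip
We are concerned with the main theorem of F.~Bernicot and J.~Zhao \cite{BZ}. Its two assumptions are written out in Section \ref{sec:appl}, and the classes of weights in Section \ref{sec:prel}.

\begin{thm}[\cite{BZ}]\label{thm:BZ}
Let $1\le p_0<2$ and $q_0=p_0'$. Suppose that $(e^{tL})$, $(tLe^{tL})$ and $(t^2L^2e^{tL})$ belong to the class $\mathcal O_4(L^2-L^2)$, and that the maximal inequality \eqref{BZ2} holds. Then $L$ has maximal regularity on $L^p(Y)$ for $p_0<p\le2$. It also has maximal regularity on $L^p(\omega)$ if $p_0<p<2$ and $\omega\in\A_{p/p_0}\cap RH_{(2/p)'}$.
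\end{thm}

The proof in \cite{BZ} builds a Hardy space on $J\times Y$, estimates $T$ on its molecules by a long computation, and applies the interpolation theorems of \cite{BZ0}. We give a direct proof.

\medskip
For a ball $B$ with center $y_B$ and radius $r$, and for $0<a\le\infty$, we write
$$\av{\psi}{a,B}:=\Big(\frac1{\nu(B)}\int_B|\psi|^a\,d\nu\Big)^{1/a},\qquad M_2\psi(y):=\sup_{B\ni y}\av{\psi}{2,B},$$
and $S_j(B):=\{y:\ 2^j\le1+d_Y(y,y_B)/r<2^{j+1}\}$. The sets $S_j(B)\subset2^{j+1}B$, $j\ge2$, form a partition of $Y\setminus3B$. Our result is the following.

\begin{thm}\label{thm:main}
Let $1\le p_0<2$ and $q_0=p_0'$. Suppose that there are $\alpha>0$ and $h_0\in(0,l]$, with $h_0=\infty$ if $l=\infty$, such that for all balls $B\subset Y$ of radius $r$ and all $\psi\in L^2(Y)$,
\begin{equation}\tag{H1}\label{H1}
\big\|\one_{S_j(B)}\,tLe^{tL}\,\one_B\big\|_{2\to2}\lesssim\Big(\frac{\nu(B)}{\nu(2^{j+1}B)}\Big)^{1/2}\Big(\frac{\sqrt t}{2^jr}\Big)^{\alpha}
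\end{equation}
whenever $j\ge2$, $t\in J$ and $t\le r^2$, and
\begin{equation}\tag{H2}\label{H2}
\av{e^{r^2L^*}\psi}{q_0,B}\lesssim\inf_BM_2\psi
\end{equation}
whenever $r^2\le h_0$. Let $p_0<p<2$ and $\omega\in\A_{p/p_0}\cap RH_{(2/p)'}$. Then $T$ extends to a bounded operator on $L^p(J,L^p(\omega))$, and $L$ has maximal regularity on $L^p(\omega)$. In particular, $L$ has maximal regularity on $L^p(Y)$ for $p_0<p\le2$.
\end{thm}

\begin{rem}
Theorem \ref{thm:main} contains Theorem \ref{thm:BZ}, by Proposition \ref{prop:compare}. The $L^2-L^2$ decay is now required of one family of operators instead of three, at any positive order instead of order $4$, and only for $t\le r^2$.
\end{rem}

The proof rests on Duhamel's formula for $v=T^*g$: for every $h>0$,
\begin{equation}\label{duhamel}
v(t)=e^{hL^*}v(t+h)+\int_0^hL^*e^{sL^*}g(t+s)\,ds.
\end{equation}
Consider a parabolic ball of radius $\sqrt h$. By \eqref{H2}, the first term is controlled there in $L^{q_0}$ by a maximal function of $v$. The second term involves only times $s\le h$, so \eqref{H1} controls it in $L^2$ by a maximal function of $g$. No cancellation has to be estimated.

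\medskip
The other ingredients are known ideas. The use of the parabolic space $J\times Y$ comes from \cite{HP,CD}, and that of a maximal inequality for the adjoint semigroup from \cite{BZ}. Passing from local decompositions to norm inequalities is the method of L.~Caffarelli and I.~Peral \cite{CP}, developed in \cite{ACDH,Sh} and, with weights, by P.~Auscher and J.M.~Martell \cite{AM}. It has been applied to maximal regularity through vector-valued resolvent bounds and the theorem of Weis, for instance in \cite{To}. We prove the simple version that we need. Our contribution is to take as approximation of the identity the operator $v\mapsto e^{hL^*}v(\cdot+h)$, known as the evolution semigroup \cite{Ho}, for which the error term is given exactly by \eqref{duhamel}.

\medskip
Section \ref{sec:prel} contains the real-variable tools. In Section \ref{sec:appl} we state the local decomposition of $T^*g$ and deduce Theorems \ref{thm:main} and \ref{thm:BZ} from it. The decomposition is proved in Section \ref{sec:proof}. Section \ref{sec:other} deals with exponents $p\ge2$.

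\section{Preliminaries}\label{sec:prel}

A space of homogeneous type carries a quasi-distance and a doubling measure. As usual, balls are open and the measure is Borel regular, so that Lebesgue's differentiation theorem holds. We also use Vitali's lemma \cite{CW}: there is $\kappa>1$ such that every family of balls with bounded radii has a countable disjoint subfamily $(Q_i)$ for which the balls $\kappa Q_i$ cover the union of the family.

\begin{defn}
Let $1<a<\infty$. A weight $w$ on $Y$ belongs to $\A_a$ if $\av{w}{1,B}\av{w^{-1}}{1/(a-1),B}\lesssim1$ for all balls $B$. It belongs to $RH_a$ if $\av{w}{a,B}\lesssim\av{w}{1,B}$ for all balls $B$.
\end{defn}

We use three classical facts about a weight $w\in\A_a$, see \cite{Ca,ST}. The measure $w\,d\nu$ is doubling; the Hardy--Littlewood maximal operator is bounded on $L^a(w)$; and $w\in\A_b$ for some $b\in(1,a)$. The next lemma is the standard duality of weights (compare \cite[Section 4]{AM}).

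\begin{lem}\label{lem:weight}
Let $1\le p_0<p<2$ and $\omega\in\A_{p/p_0}\cap RH_{(2/p)'}$. Put $q=p'$ and $w=\omega^{1-q}$. Then $w\in\A_{q/2}$, and there is $q_1\in(q,p_0')$ such that for all balls $B$ and all measurable $\psi$,
\begin{equation}\label{RH}
\int_B|\psi|^qw\,d\nu\lesssim w(B)\,\av{\psi}{q_1,B}^q .
\end{equation}
\end{lem}

\begin{proof}
Choose $p_1\in(p_0,p)$ with $\omega\in\A_{p/p_1}$, and put $q_1=p_1'$ and $\rho=(q_1/q)'=p_1(p-1)/(p-p_1)$. The two conditions on $\omega$ give
$$\av{\omega}{2/(2-p),B}\,\av{\omega^{-1}}{p_1/(p-p_1),B}\lesssim1 .$$
Since $\omega=w^{1-p}$, this means that $\av{w^{-1}}{2/(q-2),B}\av{w}{\rho,B}\lesssim1$. In particular $w\in\A_{q/2}$. H\"older's inequality gives $1\le\av{w^{-1}}{2/(q-2),B}\av{w}{1,B}$, so $w\in RH_\rho$ as well. Then \eqref{RH} follows from H\"older's inequality with exponents $q_1/q$ and $\rho$.
\end{proof}

The following covering lemma is of the type introduced by N.~Krylov and M.~Safonov \cite{KS}.

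\begin{lem}\label{lem:cover}
Let $(X,d,m)$ be a space of homogeneous type, let $E$ and $\Omega\ne X$ be measurable sets, and let $0<\varepsilon<1$. Suppose that $m(E\cap Q)\le\varepsilon\,m(Q)$ for every ball $Q\not\subset\Omega$. Then $m(E)\le C\varepsilon\,m(\Omega)$, where $C$ depends only on the space.
\end{lem}

\begin{proof}
We may assume that $E$ is bounded and consists of density points. For $z\in E$ let $r_z$ be the distance from $z$ to $X\setminus\Omega$. These numbers are bounded. They are positive, since otherwise $E$ would have density at most $\varepsilon$ at $z$. The ball $Q_z$ with center $z$ and radius $r_z$ lies in $\Omega$, while $\kappa Q_z$ does not. If $(Q_i)$ is the subfamily given by Vitali's lemma, then
\[m(E)\le\sum_im(E\cap\kappa Q_i)\le\varepsilon\sum_im(\kappa Q_i)\le C\varepsilon\,m(\Omega).\qedhere\]
\end{proof}

We deduce a variant of \cite[Theorem 3.1]{AM}. Averages $\av{\cdot}{a,Q}$ over balls of $X$ are taken with respect to $\mu$.

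\begin{prop}\label{prop:real}
Let $(X,d,\mu)$ be a space of homogeneous type. Let $m$ be a doubling measure on $X$ such that $m(X)=\infty$ and, for some $\theta>0$,
\begin{equation}\label{theta}
\frac{m(E)}{m(Q)}\lesssim\Big(\frac{\mu(E)}{\mu(Q)}\Big)^\theta\qquad\text{for all balls $Q$ and measurable $E\subset Q$.}
\end{equation}
Let $1\le q<\theta\sigma<\infty$. Let $v$ be measurable and let $F,G\in L^q(m)$ be nonnegative. Suppose that on each ball $Q$ one can write $v=a+b$ with
$$\av{a}{\sigma,Q}\le\inf_QF,\qquad\av{b}{2,Q}\le\inf_QG.$$
Then for every $\eta>0$,
$$\|v\|_{L^q(m)}\le\eta\|F\|_{L^q(m)}+C_\eta\|G\|_{L^q(m)},$$
with $C_\eta$ independent of $v,F,G$.
\end{prop}

\begin{proof}
For $K>1$ and $\lambda>0$ put
$$H=F+K^{\sigma/2}G,\qquad E=\{|v|>K\lambda\},\qquad\Omega=\{H>\lambda\}.$$
The set $\Omega$ has finite $m$-measure, so $\Omega\neq X$. If a ball $Q$ is not contained in $\Omega$, then $\av{a}{\sigma,Q}\le\lambda$ and $\av{b}{2,Q}\le K^{-\sigma/2}\lambda$. Chebyshev's inequality gives
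$$\frac{\mu(E\cap Q)}{\mu(Q)}\le\Big(\frac2K\Big)^\sigma+\Big(\frac2K\Big)^2K^{-\sigma}\lesssim K^{-\sigma},$$
and hence $m(E\cap Q)\lesssim K^{-\theta\sigma}m(Q)$ by \eqref{theta}. For large $K$, Lemma \ref{lem:cover} yields
$$m\{|v|>K\lambda\}\lesssim K^{-\theta\sigma}m\{H>\lambda\}.$$
Integrating against $q\lambda^{q-1}d\lambda$, we get $\|v\|_{L^q(m)}^q\lesssim K^{q-\theta\sigma}\|H\|_{L^q(m)}^q$. Since $q<\theta\sigma$, it suffices to take $K$ large enough.
\end{proof}

\section{Application to maximal regularity}\label{sec:appl}

Let $X=(0,\infty)\times Y$, with the measure $d\mu=dt\,d\nu$ and the quasi-distance $\max\{|t-t'|^{1/2},d_Y(y,y')\}$. A ball of radius $r$ in $X$ is a product $Q=I\times B$, where $B$ is a ball of radius $r$ in $Y$ and $I$ is an interval with $r^2\le|I|\le2r^2$. Functions on $J\times Y$ are extended to $X$ by zero.

Our starting point is de Simon's theorem. It is a consequence of Plancherel's identity and of the bound $\sup_{\tau\in\mathbb R\setminus\{0\}}\|L(i\tau-L)^{-1}\|_{2\to2}<\infty$.

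\begin{thm}[\cite{DS}]\label{thm:DS}
The operator $T$ is bounded on $L^2(X)$.
\end{thm}

\begin{defn}
Let $\E$ be the linear span of the functions $\one_{(0,c)}(t)\psi(y)$, where $c\in J$ and $\psi$ is bounded with bounded support. For $g\in L^2(X)$ let
$$\M g(\tau,y):=\sup_{I\ni\tau}\Big(\frac1{|I|}\int_IM_2[g(t)](y)^2\,dt\Big)^{1/2},$$
where the supremum is over bounded intervals $I\subset(0,\infty)$.
\end{defn}

For $g\in\E$, the adjoint of $T$ is given by
\begin{equation}\label{adjoint}
T^*g(t)=\int_0^\infty L^*e^{sL^*}g(t+s)\,ds .
\end{equation}
The integral is improper at $s=0$ and converges in $L^2(Y)$ for every $t$. Indeed, it can be computed:
\begin{equation}\label{explicit}
T^*\big(\one_{(0,c)}\psi\big)(t)=\one_{(0,c)}(t)\big(e^{(c-t)L^*}\psi-\psi\big).
\end{equation}

The local decomposition is the following statement, which we prove in Section \ref{sec:proof}.

\begin{thm}\label{thm:local}
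Assume \eqref{H1} and \eqref{H2}. Let $g\in\E$ and $v=T^*g$. On each ball $Q\subset X$ one can write $v=a+b$ with
$$\av{a}{q_0,Q}\lesssim\inf_Q\M v,\qquad\av{b}{2,Q}\lesssim\inf_Q\M g,$$
where the constants do not depend on $g$ or $Q$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $p=2$ of the last assertion is Theorem \ref{thm:DS}, so let $p_0<p<2$. Take $q$, $w$, $q_1$ from Lemma \ref{lem:weight} and put $dm=dt\,w\,d\nu$. This measure is doubling on $X$, and $m(X)=\infty$. The weight $w\in RH_{(q_1/q)'}$ does not depend on $t$, so \eqref{RH} also holds on the balls of $X$. Applied to indicator functions, it gives \eqref{theta} with $\theta=q/q_1$.

Since $w\in\A_{q/2}$, the operator $M_2$ is bounded on $L^q(w)$. By the maximal theorem in the variable $t$ and Fubini's theorem, $\M$ is then bounded on $L^q(m)$.

\medskip\noindent{\it 1) The semigroup on $L^q(w)$.} Let $\psi\in L^2\cap L^q(w)$ and $h\le h_0$. For a ball $B$ of radius $\sqrt h$, \eqref{RH} and \eqref{H2} give
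$$\int_B|e^{hL^*}\psi|^qw\,d\nu\lesssim w(B)\inf_B(M_2\psi)^q\le\int_B(M_2\psi)^qw\,d\nu .$$
Summing over a cover of $Y$ by such balls with bounded overlap, we obtain
\begin{equation}\label{semigroup}
\|e^{hL^*}\psi\|_{L^q(w)}\lesssim\|\psi\|_{L^q(w)} .
\end{equation}
This holds uniformly for $h\in J$: if $l<\infty$, iterate at most $\lceil l/h_0\rceil$ times.

\medskip\noindent{\it 2) The estimate for $T^*$.} Let $g\in\E$ and $v=T^*g$. By \eqref{explicit} and \eqref{semigroup}, $v\in L^q(m)$. Fix a finite $\sigma\in(q_1,q_0]$, so that $q<\theta\sigma$. By Theorem \ref{thm:local}, Proposition \ref{prop:real} applies with $F=C\M v$ and $G=C\M g$. As $\M$ is bounded on $L^q(m)$, a small choice of $\eta$ gives
$$\|v\|_{L^q(m)}\le\tfrac12\|v\|_{L^q(m)}+C\|g\|_{L^q(m)} .$$
The norm of $v$ is finite, and therefore
\begin{equation}\label{dual}
\|T^*g\|_{L^q(m)}\lesssim\|g\|_{L^q(m)}\qquad(g\in\E).
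\end{equation}

\medskip\noindent{\it 3) Duality.} For the unweighted pairing, the dual of $L^q(J,L^q(w))$ is $L^p(J,L^p(\omega))$, and $\E$ is dense in both spaces. So \eqref{dual} shows that $T$ extends boundedly to $L^p(J,L^p(\omega))$. In the same way, \eqref{semigroup} shows that $e^{tL}$ extends to $L^p(\omega)$, with a uniform bound for $t\in J$. This semigroup is weakly continuous by density, hence strongly continuous.

For $f=\one_{(0,c)}\psi$, the solution of (CP) is $u(t)=\int_{(t-c)_+}^te^{sL}\psi\,ds$. Thus for $f\in\E$ it takes values in the domain of the generator on $L^p(\omega)$, with $Lu=Tf$ and $u'=Tf+f$. The generator is closed and $\E$ is dense, so the bound on $T$ gives maximal regularity.
\end{proof}

We now recall the assumptions of \cite{BZ}. A family $(T_t)_{t\in J}$ belongs to $\mathcal O_4(L^2-L^2)$ if, for all balls $B$ of radius $r$, all coronas $S_j(B)$ and all $\psi$ supported in $B$,
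\begin{equation}\label{BZ1}
\frac{\|T_t\psi\|_{L^2(S_j(B))}}{\nu(2^{j+1}B)^{1/2}}\lesssim\frac{\nu(B)}{\nu(2^{j+1}B)}\Big(1+\frac{2^{j+1}r}{\sqrt t}\Big)^{-4}\av{\psi}{2,B}.
\end{equation}
For the second assumption, fix a rapidly decreasing function $\varphi$ on $[0,\infty)$ with integral $1$, extended by zero to $\mathbb R$. For a ball $Q$ of $J\times Y$ with radius $r$, let
$$A_Qf(t):=\int_Jr^{-2}\varphi\Big(\frac{t-s}{r^2}\Big)e^{r^2L}f(s)\,ds .$$
The assumption, written $M_{q_0}\lesssim M_{HL,2}$ in \cite{BZ}, is that for all $g\in L^2(J\times Y)$ and $z\in J\times Y$,
\begin{equation}\label{BZ2}
\sup_{Q\ni z}\av{A_Q^*g}{q_0,Q}\lesssim\sup_{Q\ni z}\av{g}{2,Q},
\end{equation}
where $Q$ runs over the balls of $J\times Y$.

\begin{prop}\label{prop:compare}
If $(tLe^{tL})$ belongs to $\mathcal O_4(L^2-L^2)$, then \eqref{H1} holds with $\alpha=4$. If \eqref{BZ2} holds, then so does \eqref{H2}. Hence Theorem \ref{thm:main} implies Theorem \ref{thm:BZ}.
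\end{prop}

\begin{proof}
The first claim is immediate from \eqref{BZ1}. For the second, choose $N>0$ such that $|\int_0^x\varphi|\ge1/2$ for all $x\ge N$, and put $h_0=l/(N+2)$. Let $B$ be a ball of radius $r$ with $r^2\le h_0$. Take the ball $Q=(0,2r^2)\times B$ and the function $g=\one_{(0,(N+2)r^2)}\psi$. For $0<s<2r^2$,
$$|A_Q^*g(s)|=\Big|\int_0^{N+2-s/r^2}\varphi\Big|\;|e^{r^2L^*}\psi|\ge\tfrac12|e^{r^2L^*}\psi| .$$
Since balls are products, the right-hand side of \eqref{BZ2} at a point $(s,y)\in Q$ is at most $M_2\psi(y)$. This gives \eqref{H2}.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}\label{sec:proof}

For $h>0$ put
$$U_hg(t):=e^{hL^*}g(t+h),\qquad R_hg(t):=\int_0^hL^*e^{sL^*}g(t+s)\,ds .$$
Splitting the integral \eqref{adjoint} at $s=h$ and using the semigroup law gives Duhamel's formula \eqref{duhamel}, that is,
\begin{equation}\label{identity}
T^*g=U_hT^*g+R_hg\qquad(g\in\E).
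\end{equation}
The operators $U_h$ are uniformly bounded on $L^2(X)$. By \eqref{identity} and Theorem \ref{thm:DS}, so are the operators $R_h$.

Fix a ball $Q=I\times B$ of radius $r$ and a point $(\tau,y)\in Q$. The interval $I^*=I+[0,2r^2]$ contains $\tau$, and $|I^*|\le3|I|$. Put
$$G(t):=M_2[g(t)](y),\qquad V(t):=M_2[v(t)](y).$$
By the definition of $\M$,
\begin{equation}\label{GV}
\|G\|_{L^2(I^*)}\lesssim|I|^{1/2}\M g(\tau,y),\qquad\|V\|_{L^2(I^*)}\lesssim|I|^{1/2}\M v(\tau,y).
\end{equation}

\medskip\noindent{\it 1) The truncated term.} We claim that for $h\in J$ with $h\le r^2$,
\begin{equation}\label{trunc}
\av{R_hg}{2,Q}\lesssim\M g(\tau,y).
\end{equation}
On $Q$ we have $R_hg=R_hg_1+R_hg_2$, where $g_1=g\one_{I^*\times3B}$ and $g_2=g\one_{Y\setminus3B}$. The $L^2$ bound for $R_h$ and the doubling property give
$$\|R_hg_1\|_{L^2(Q)}\lesssim\|g_1\|_{L^2(X)}\lesssim\nu(B)^{1/2}\|G\|_{L^2(I^*)} .$$
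For $g_2$ we use the adjoint of \eqref{H1} on each corona. For $0<s\le h$ and $t>0$,
\begin{align*}
\|L^*e^{sL^*}g_2(t)\|_{L^2(B)}&\lesssim\frac{\nu(B)^{1/2}}s\sum_{j\ge2}\Big(\frac{\sqrt s}{2^jr}\Big)^\alpha\av{g(t)}{2,2^{j+1}B}\\
&\lesssim\frac{\nu(B)^{1/2}}s\Big(\frac{\sqrt s}r\Big)^\alpha G(t).
\end{align*}
Since $I+s\subset I^*$, Minkowski's inequality gives
$$\|R_hg_2\|_{L^2(Q)}\lesssim\nu(B)^{1/2}\|G\|_{L^2(I^*)}\int_0^{r^2}\Big(\frac{\sqrt s}r\Big)^\alpha\frac{ds}s .$$
The last integral equals $2/\alpha$, so \eqref{trunc} follows from \eqref{GV}. By applying \eqref{trunc} to a dilate of $Q$, we see that it remains true for $h\in J$ with $h\le\Lambda r^2$, with a constant depending on $\Lambda$.

\medskip\noindent{\it 2) The smoothed term.} Suppose that $2r^2\le h_0$. Averaging \eqref{identity} in $h$, we write $v=a+b$ with
$$a:=\frac1{r^2}\int_{r^2}^{2r^2}U_hv\,dh,\qquad b:=\frac1{r^2}\int_{r^2}^{2r^2}R_hg\,dh .$$
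The estimate for $b$ follows from the first step, with $\Lambda=2$. For $r^2\le h\le2r^2$, apply \eqref{H2} to the ball of radius $\sqrt h$ concentric with $B$. By doubling,
$$\av{e^{hL^*}v(t+h)}{q_0,B}\lesssim V(t+h).$$
Hence for every $t\in I$, by the Cauchy--Schwarz inequality and \eqref{GV},
$$\av{a(t)}{q_0,B}\lesssim\frac1{r^2}\int_{I^*}V(t')\,dt'\lesssim\M v(\tau,y).$$
It follows that $\av{a}{q_0,Q}\lesssim\M v(\tau,y)$.

\medskip\noindent{\it 3) Large balls.} If $2r^2>h_0$, then $l<\infty$ and $g$ vanishes for $t\ge l$, so $v=R_lg$. We take $a=0$ and $b=v$, and apply the first step with $h=l$ and $\Lambda=2l/h_0$.

\medskip
In both cases $a$ and $b$ do not depend on the point $(\tau,y)\in Q$, so we may take the infimum over it. \qed

\section{Other results}\label{sec:other}

Reversing time gives the corresponding statement for exponents $p\ge2$.

\begin{thm}\label{thm:large}
Suppose that \eqref{H1} and \eqref{H2} hold with the roles of $L$ and $L^*$ exchanged. Then $L$ has maximal regularity on $L^p(Y)$ for $2\le p<q_0$.
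\end{thm}

\begin{proof}
Let $2<p<q_0$. We use \eqref{semigroup} and \eqref{dual} for the generator $L^*$, with $q=p$ and $w=1$. They show that $e^{tL}$ is bounded on $L^p(Y)$, uniformly for $t\in J$, and that the operator
$$g\mapsto\int_0^\infty Le^{sL}g(\cdot+s)\,ds$$
is bounded on $\E$ for the $L^p(X)$ norm. For $c\in J$, the reflection $t\mapsto c-t$ turns this operator on $(0,c)\times Y$ into $T$. So $T$ is bounded on $L^p((0,c)\times Y)$, uniformly in $c\in J$. We conclude as in the third step of the proof of Theorem \ref{thm:main}.
\end{proof}

This contains the result of \cite[Section 5.1]{BZ}, where it is assumed that \eqref{BZ2} holds with $A_Q$ in place of $A_Q^*$ and that the adjoint families belong to $\mathcal O_4(L^2-L^2)$. To see this, repeat the proof of Proposition \ref{prop:compare} with the same function $g$ and the ball $Q=(Nr^2,(N+2)r^2)\times B$.

\end{document}
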